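\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Nonsymplectic 4-manifolds with one basic class]
{Nonsymplectic 4-manifolds with one basic class, up to a bounded distance
from the Bogomolov--Miyaoka--Yau line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every lattice point with $\chi_h\le c_1^2\le 9\chi_h-74$ and every $n\ge1$,
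we construct a simply connected irreducible $4$-manifold that has exactly one
Seiberg--Witten basic class up to sign, with invariant $\pm n$. It is symplectic
for $n=1$. For $n\ge2$ it has no symplectic structure with either orientation.
\end{abstract}
\maketitle

\section{Introduction}

For a closed oriented smooth $4$-manifold put $\chi=(e+\sigma)/4$ and
$c=2e+3\sigma$. When $b^+>1$, we say that the manifold \emph{has one basic class}
if its Seiberg--Witten invariant is nonzero on exactly one conjugate pair of
spin$^c$ structures. We call it \emph{nonsymplectic} if it has no symplectic
structure with either orientation.

\subsection*{Previous results}
Fintushel and Stern \cite{FS} constructed the first simply connected nonsymplectic
manifolds with one basic class. Their main theorem gives spin examples on the line
$c=8\chi-16$, and they indicate a variant for the spin lattice points with
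$\frac83\chi\le c\le8\chi-16$. Park and Yun \cite{PY} obtained nonspin families by
rational blow-down. Torus surgery gives small examples; see \cite{FPS2,BSS}.
I know of no earlier examples of positive signature.

There are two expected limits to the possible pairs $(\chi,c)$. The lower one is
$c\ge\chi-3$. This was conjectured by Fintushel and Stern for manifolds with one
basic class, and Feehan and Leness \cite{FL} derive it, for simple type, from a
gluing hypothesis for $SO(3)$ monopoles. Symplectic manifolds with one basic class
fill the region $0<\chi-3\le c\le2\chi-6$ \cite{FPS1}.

The upper limit is the Bogomolov--Miyaoka--Yau (BMY) line $c=9\chi$. Near this
line the known results are asymptotic, even with no condition on basic classes.
Simply connected examples with $c/\chi\to9$ are due to Stipsicz \cite{St}
(symplectic) and Roulleau--Urz\'ua \cite{RU} (complex). Akhmedov, Park and Urz\'ua
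\cite{APU} realize the spin lattice points of positive signature up to
$c=9\chi-O(\chi^{6/7})$ by irreducible symplectic and nonsymplectic manifolds.
Fushida-Hardy, Harris and Park \cite{FHP} improve the error to
$O(\chi^{4/5}\log^2\chi)$, assuming Cram\'er's conjecture. The nonsymplectic
manifolds in these two papers come from knot surgery, which creates additional
basic classes. Finally, Rito and Roulleau \cite{RR} use the Cartwright--Steger
surface to build a tower of complex surfaces on the line $c=9\chi-18$, which they
conjecture to be all simply connected.

\subsection*{The new result}

\begin{thm}\label{main}
Let $\chi\ge2$ and $c$ be integers with
\[
\chi\ \le\ c\ \le\ \max\{\,2\chi-1,\ \ 8\chi-31,\ \ 9\chi-74\,\}.
\]
For every $n\ge1$ there is an irreducible smooth $4$-manifold $X_n$, homeomorphic
to
\[(2\chi-1)\CP\,\#\,(10\chi-c-1)\CPb,\]
which has simple type and one basic class $\pm L$, with $|\SW_{X_n}(L)|=n$.
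The manifold $X_1$ is symplectic, and $X_n$ is nonsymplectic for $n\ge2$.
\end{thm}

So the phenomenon found in \cite{FS} occurs at every lattice point between the two
expected limits, apart from two strips of bounded width. To my knowledge the
following special case is new even if the condition on basic classes is dropped.

\begin{cor}
Let $p\ge q$ be positive integers with $p$ odd, and put $\sigma=p-q$. If
$q\ge\sigma+147$, then $p\CP\#q\CPb$ has an irreducible symplectic smooth
structure and infinitely many irreducible nonsymplectic ones, each with one basic
class.
\end{cor}

Indeed $9\chi-c=(q-\sigma+1)/2$. The BMY inequality reads $q\ge\sigma-1$.

Our examples are not spin. We do not decide whether nonsymplectic examples exist
on the three lines $c=\chi-1,\chi-2,\chi-3$, and we do not claim that $74$ is
optimal.

\subsection*{Method}
Following Szab\'o \cite{Sz} and Fintushel--Park--Stern \cite{FPS2}, we obtain the
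$X_n$ by surgeries on one torus in a symplectic manifold. For $c<2\chi$ that
manifold is a sum of two irrational ruled surfaces, a variant of the sums of
rational surfaces in \cite{FPS1}. For $c\ge2\chi$ it is a sum of many blocks. A
single singular fibre forces every basic class to be extremal on all the gluing
surfaces, and Taubes' holomorphic curves then show that only the canonical class
is basic. To stay near the BMY line we use at most two $\Z/3$ quotients of covers
of the Cartwright--Steger surface. These are close relatives of the surfaces of
\cite{RR}; we do not need them to be simply connected.

\section{Tools}

We identify homology and cohomology by Poincar\'e duality. On a symplectic
manifold $(Z,\omega)$ with canonical class $K$, the spin$^c$ structures are
labelled $\fs_A$, $A\in H^2(Z;\Z)$, with $c_1(\fs_A)=2A-K$. When $b^+>1$, call $A$
a \emph{Taubes class} if $\SW(\fs_A)\neq0$. We use the following known facts. In
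(F1)--(F4) the manifold is closed with $b^+>1$.

\begin{itemize}
\item[(F1)] \cite{T1} The classes $0$ and $K$ are Taubes classes, with invariant
$\pm1$. If $A$ is a Taubes class, so is $K-A$.

\item[(F2)] \cite{T2} Let $A\ne0$ be a Taubes class. For every
$\omega$-compatible $J$, it is represented by a nonempty $J$-holomorphic curve,
possibly reducible and with positive multiplicities. It is also represented by an
embedded symplectic surface whose components $C$ satisfy $C^2=K\cdot C=g(C)-1$.
In particular $\omega\cdot A>0$ and $A^2=K\cdot A$.

\item[(F3)] \cite{KM,MST} If $L$ is a basic class and $C$ is a connected embedded
surface of genus $g\ge1$ with $C^2\ge0$, then $C^2+|L\cdot C|\le2g-2$. In
particular Taubes classes vanish on tori of square zero.

\item[(F4)] \cite{FSsph} Let $S$ be an embedded sphere. If $S^2>0$, there are no
basic classes. If $S^2=-m<0$ and $L$ is a basic class with $L^2=c$ and
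$|L\cdot S|\ge m$, then one of $L\pm2S$ is a basic class.

\item[(F5)] \cite{MMS} Let $\partial M=T^3$ and $b^+(M)>1$. Let $\ft$ be a
spin$^c$ structure on $M$ with $c_1(\ft)|_{\partial M}=0$. For primitive
$\xi\in H_1(\partial M)$, fill $M$ with $T^2\times D^2$ so as to kill $\xi$, and let
$\Phi(\ft,\xi)$ be the sum of the invariants of all extensions of $\ft$. With
suitable homology orientations, $\Phi(\ft,\xi)$ is linear in $\xi$.

\item[(F6)] \cite{Go,Us} The symplectic sum of $Z$ and $Z'$ along surfaces of
genus $g\ge1$ and square zero has
\[(\chi,c)=(\chi,c)(Z)+(\chi,c)(Z')+(g-1,\,8g-8).\]
Suppose that neither complement contains a symplectic $(-1)$-sphere. Suppose also
that, if one summand is an $S^2$-bundle glued along a section, the other summand
is minimal. Then the sum is minimal.
\end{itemize}

\begin{lem}\label{spheres}
Let $Z$ be minimal symplectic with $b^+>1$. Any two Taubes classes satisfy
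$A\cdot A'\ge0$. If $S$ is an embedded sphere with $S^2=-m<0$, then
$|L\cdot S|\le m-2$ for every basic class $L$.
\end{lem}

\begin{proof}
Let $C$ be a component of the embedded surface representing $A$ in (F2). By
minimality $g(C)\ge1$, so $C^2\ge0$. Then (F3) gives
$|(2A'-K)\cdot C|\le K\cdot C$, hence $A'\cdot C\ge0$. This proves the first
claim. Consequently
\[(A-A')^2=A\cdot(K-A')+A'\cdot(K-A)\ge0 .\]
If $|L\cdot S|\ge m$, then (F4) gives two Taubes classes whose difference has
square $-m$, a contradiction. Finally $L\cdot S\equiv m \pmod 2$.
\end{proof}

Let $T$ be a Lagrangian torus in a symplectic manifold $Z$. Let $M$ be its
exterior, $\mu$ its meridian, and $\lambda$ the Lagrangian push-off of an essential
simple closed curve on $T$. Write $Z(m)$ for the filling of $M$ that kills
$m\mu+\lambda$. It has the same $\chi$ and $c$ as $Z$. The manifold $Z(1)$ is a
Luttinger surgery, so it has a symplectic form that agrees on $M$ with that of $Z$
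\cite{ADK}.

\begin{defn}
The triple $(Z,T,\lambda)$ is a \emph{seed} if $\chi(Z)\ge2$, $0<c(Z)<9\chi(Z)$,
and:
\begin{itemize}
\item[(S1)] $Z$ and $Z(1)$ each have one basic class;
\item[(S2)] $\pi_1(M)\cong\Z$ is generated by $\lambda$, and $\mu$ is trivial in it;
\item[(S3)] $M$ contains an embedded sphere of square $-3$.
\end{itemize}
\end{defn}

\begin{prop}\label{seed}
If there is a seed with invariants $(\chi,c)$, then the conclusion of
Theorem~\ref{main} holds for $(\chi,c)$.
\end{prop}

\begin{proof}
By (S2) and (S3), each $Z(m)$ is simply connected with odd intersection form. It
has $b^+=2\chi-1>1$ and $b^-=10\chi-c-1>1$. Freedman's theorem gives the
homeomorphism type.

In the exact sequence
\[H_2(Z(m))\to H_2(Z(m),M)\cong\Z\to H_1(M)\cong\Z\to0\]
the first map must vanish. That map is intersection with the core torus, so the
core is nullhomologous. Hence a spin$^c$ structure on $Z(m)$ is determined by its
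restriction to $M$, and its Chern class vanishes on $\partial M$.

The canonical spin$^c$ structures of $Z$ and $Z(1)$ have the same restriction
$\ft_0$ to $M$. It differs from its conjugate $\bar\ft_0$: otherwise $K_Z$ would be
a multiple of $[T]$, whereas $K_Z^2=c>0$. By (S1), $\Phi(\ft,\mu)$ and
$\Phi(\ft,\mu+\lambda)$ vanish unless $\ft\in\{\ft_0,\bar\ft_0\}$. For $\ft=\ft_0$
they are signs $\varepsilon_0$ and $\varepsilon_1$. By (F5), the invariant of $Z(m)$
vanishes except on the extensions of $\ft_0$ and $\bar\ft_0$, and on the first it
equals
\[\varepsilon_1+(m-1)\varepsilon_0 .\]
Put $X_n=Z\bigl(1+(n-1)\varepsilon_0\varepsilon_1\bigr)$. It has one basic class
$\pm L$, with invariant $\pm n$. Both $L^2$ and $K_Z^2$ equal the square of a lift
of $c_1(\ft_0)$ to $H^2(M,\partial M)$. So $L^2=c$, and $X_n$ has simple type.

The manifold $X_1=Z(1)$ is symplectic. For $n\ge2$, (F1) excludes a symplectic form
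inducing the given orientation. With the opposite orientation there is a sphere of
square $+3$, so (F4) and (F1) exclude a symplectic form.

Suppose $X_n=X'\#N$. By the vanishing theorem for connected sums we may assume
$b^+(N)=0$, and then $N$ has diagonal form by Donaldson's theorem. If $b_2(N)>0$,
the blow-up formula for negative definite summands \cite{KMT} gives two basic
classes whose difference has negative square. This is impossible, since
$(2L)^2=4c>0$. So $N$ is a homotopy sphere, and $X_n$ is irreducible.
\end{proof}

It remains to construct seeds.

\section{Seeds with $\chi\le c\le2\chi-1$}\label{low}

Fix such a pair with $\chi\geq 2$, and put
\[g=c+1\ge3,\qquad h=c+1-\chi\ge1,\qquad k=2\chi-c\ge1 .\]
Then $g=2h+k-1$. We build two blown-up ruled surfaces $R_i$, each containing a
symplectic surface $\Gamma_i$ of genus $g$ and square zero. In both cases the
vertical spheres used to form $\Gamma_i$ lie over a small disc in the base.

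\smallskip
\emph{The pair $(R_1,\Gamma_1)$.} In $\Sigma_h\times S^2$ take two horizontal copies
of $\Sigma_h$ and $k$ vertical spheres, and smooth all the nodes. The result has
genus $g$ and square $4k$. Blow up $4k$ points on it. Then
$(\chi,c)(R_1)=(1-h,\,4-4g)$.

\smallskip
\emph{The pair $(R_2,\Gamma_2)$.} In $T^2\times S^2$ take three horizontal tori and
$\lfloor g/2\rfloor$ vertical spheres. If $g$ is odd, smooth all the nodes. If $g$
is even, blow up one node and smooth the others. The result is connected of genus
$g$, with square $3g-3$ or $3g-4$ respectively. Blow up points on it until its
square is zero. In both cases $(\chi,c)(R_2)=(0,\,3-3g)$.

\smallskip
Fix normal framings. For an orientation-preserving diffeomorphism
$\varphi\colon\Gamma_1\to\Gamma_2$, let
\[Z_\varphi=R_1^\circ\cup_{\Gamma\times S^1}R_2^\circ\]
be the symplectic sum, where $R_i^\circ$ is the exterior of $\Gamma_i$ and
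$\Gamma=\Gamma_1$. By (F6) its invariants are $(g-h,\,g-1)=(\chi,c)$.

Some exceptional sphere meets $\Gamma_i$ once, so $\pi_1(R_i^\circ)=\pi_1(R_i)$.
Denote the maps induced by inclusion by
\[p_1\colon H_1(\Gamma)\to H_1(\Sigma_h),\qquad
p_2\colon H_1(\Gamma)\to H_1(T^2)=\Z^2 .\]

\begin{lem}\label{lorentz}
For every $\varphi$, the manifold $Z_\varphi$ has one basic class.
\end{lem}

\begin{proof}
Let $S$ be the class of the ruling of $R_i$, and $E_j$ the classes of the blow-ups.
A sphere has degree zero over the base, so its class is a combination of $S$ and
the $E_j$. If its square and its pairing with $K$ are both $-1$, its class is $E_j$
or $S-E_j$. All these classes meet $\Gamma_i$ positively. So $Z_\varphi$ is minimal
by (F6).

Let $U\subset H_2(Z_\varphi;\R)$ be the span of the Lagrangian tori $y\times S^1$,
for simple closed curves $y\subset\Gamma$. It is isotropic. By Mayer--Vietoris,
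$H_1(Z_\varphi)$ is the cokernel of $(p_1,p_2)$. So $\ker(p_1,p_2)$ has rank
\[2g-(2h+2)+b_1=2\chi-2+b_1=b^+-1 .\]
A class $x$ in this kernel bounds on both sides. This gives a $2$-cycle whose
intersection with $y\times S^1$ is $\pm x\cdot y$. Hence $\dim U\ge b^+-1$, and the
nondegenerate form on $U^\perp/U$ has at most one positive direction.

Let $A$ be a Taubes class and $A'=K-A$. Both lie in $U^\perp$ by (F3). By (F2) and
Lemma~\ref{spheres},
\[A\cdot A'=0,\qquad A^2\ge0,\qquad A'^2\ge0,\qquad A^2+A'^2=c>0 .\]
By symmetry assume $A'^2>0$. The orthogonal complement of $A'$ in $U^\perp/U$ is
negative definite, so $A\in U$. Then $\omega\cdot A=0$, and $A=0$ by (F2).
\end{proof}

\begin{prop}\label{lowseed}
There is a seed with invariants $(\chi,c)$.
\end{prop}

\begin{proof}
\emph{Choice of $\varphi$.} Take curves $a,b\subset\Sigma_h$ that meet once and miss
the small disc. Let $\alpha,\beta$ be the dual cohomology classes supported in this
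handle, with $\alpha(a)=\beta(b)=1$, $\alpha(b)=\beta(a)=0$ and
$\alpha\cup\beta=1$. Use one and two primes for their copies in the two horizontal
parts of $\Gamma_1$. Put
\[u_1=\alpha'+\alpha''=p_1^*\alpha,\qquad v_1=\alpha'+\beta'+2\beta'',\qquad
t_1=\beta''.\]
On $\Gamma_2$, a standard basis of $H^1(T^2)$ pulls back to
\[u_2=\alpha_1+\alpha_2+\alpha_3,\qquad v_2=\beta_1+\beta_2+\beta_3,\]
where the subscripts on the right refer to the three horizontal tori. Put
$t_2=\beta_1$.

For $i=1,2$ we have $u_i\cup t_i=1$, and $w_i=v_i-3t_i$ is primitive and orthogonal
to $u_i$ and $t_i$. So $(u_i,t_i,w_i)$ extends to a symplectic basis of
$H^1(\Gamma_i;\Z)$. We may therefore choose $\varphi$ with $\varphi^*u_2=u_1$ and
$\varphi^*v_2=v_1$, that is, $p_2=(u_1,v_1)$. Then
\[p_2(a'')=(1,0),\qquad p_2(a'-a'')=(0,1).\]
Let $Z=Z_\varphi$ and $T=a''\times S^1$, and let $\lambda$ be the push-off of $a''$.
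The Lagrangian framing is the product framing.

\emph{(S1).} The surgery producing $Z(1)$ is $S^1$ times a $(\pm1)$-surgery on $a''$
in $\Gamma\times[-1,1]$, relative to the surface framing. So $Z(1)\cong Z_{\varphi'}$,
where $\varphi'$ differs from $\varphi$ by a Dehn twist. Apply Lemma~\ref{lorentz}
to both.

\emph{(S2).} Up to homotopy, $M$ is the union of $R_1^\circ$ and $R_2^\circ$ along
$(\Gamma\setminus a'')\times S^1$. The surface $\Gamma\setminus a''$ contains the
first horizontal part, so its fundamental group maps onto $\pi_1(R_1^\circ)$. Hence
$\pi_1(M)$ is a quotient of $\pi_1(R_2^\circ)=\Z^2$, and
\[\pi_1(M)=H_1(M)=\Z^2\big/\,p_2\bigl(\ker p_1\cap H_1(\Gamma\setminus a'')\bigr).\]
The subgroup in the denominator contains $p_2(a'-a'')=(0,1)$. It lies in
$0\oplus\Z$, because $u_1$ factors through $p_1$. So $\pi_1(M)\cong\Z$, generated by
$\lambda$. The same calculation gives $H_1(Z)\cong\Z$. The surjection
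$H_1(M)\to H_1(Z)$ is therefore an isomorphism, and $\mu$ is trivial.

\emph{(S3).} A general vertical sphere of $R_2$ meets $\Gamma_2$ in three points.
After an isotopy of $\varphi$, these match the points where three exceptional
spheres of $R_1$ meet $\Gamma_1$, which we may take off $a''$. The four punctured
spheres glue to a sphere of square $-3$ in $M$.
\end{proof}

\section{Building blocks}

\subsection{Fibred blocks}
A \emph{fibred block} is a smooth projective surface $B$ with a holomorphic map
$f\colon B\to\PP^1$ such that the fibres are connected of genus at least $2$, no
fibre contains a rational $(-1)$-curve, and no fibre is multiple. The last condition
means that the multiplicities of the components of each fibre have greatest common
divisor $1$. Let $F$ be a smooth fibre and $B^\circ$ its exterior.

\begin{lem}\label{fibred}
Let $B$ be a fibred block.
\begin{itemize}
\item[(a)] A nonzero effective divisor $C$ supported in fibres satisfies
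$K\cdot C\ge0$ and $C^2<K\cdot C$.
\item[(b)] The group $\pi_1(B^\circ)$ is normally generated by the fundamental group
of a smooth fibre.
\end{itemize}
\end{lem}

\begin{proof}
(a) By adjunction and the absence of $(-1)$-curves, $K$ is nonnegative on every
fibre component. By Zariski's lemma $C^2\le0$. If $C^2=0$, then $C$ is numerically a
positive multiple of $F$, so $K\cdot C>0$.

(b) The quotient by the fibre group is generated by lifts $\ell_i$ of loops around
the critical values. A small disc transverse to a component of multiplicity $m$ in
the $i$th singular fibre gives $\ell_i^m=1$. These multiplicities have greatest
common divisor $1$, so $\ell_i=1$.
\end{proof}

The \emph{increment} of a block glued along a surface of genus $g$ is
$(\chi+g-1,\ c+8g-8)$. By (F6), this is what the block adds to $(\chi,c)$. We use
five classical fibred blocks of genus two. Multiple fibres cannot occur in genus
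two, by adjunction. From now on $\Sigma$ denotes a surface of genus two.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{8.8cm}|c|c}
 & description & $(\chi,c)$ & increment\\\hline
$B_1$ & minimal resolution of $(\Sigma\times\PP^1)/(\iota,\,z\mapsto-z)$, with $\iota$
the hyperelliptic involution & $(1,-4)$ & $(2,4)$\\
$B_2$ & del Pezzo surface of degree one, blown up at the four base points of a
general pencil in $|-2K|$ & $(1,-3)$ & $(2,5)$\\
$B_3$ & K3 double plane, blown up at the two base points of the pull-back of a
general pencil of lines & $(2,-2)$ & $(3,6)$\\
$B_4$ & as $B_1$, with $\iota$ an involution having two fixed points
& $(0,-4)$ & $(1,4)$\\
$B_5$ & Xiao's genus two fibration with four nonseparating and three separating
nodes \cite{Xi} (see also \cite{BK}) & $(0,-3)$ & $(1,5)$
\end{tabular}
\end{center}

For $B_2$ and $B_3$ the class $K+F$ is the pull-back of an ample class, so no fibre
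contains a $(-1)$-curve. The singular fibres of $B_4$ consist of an elliptic curve
and two $(-2)$-curves. The singular fibres of $B_1$ have the form
\begin{equation}\label{special}
2D+S_1+\dots+S_6,\qquad D^2=-3,\quad S_i^2=-2,
\end{equation}
and all their components are embedded spheres. The surface $B_1$ is rational, and a
Weierstrass point gives a section. Hence $\pi_1(B_1^\circ)=1$.

\subsection{Blocks near the BMY line}
Let $V$ be the Cartwright--Steger surface and $\zeta=e^{2\pi i/3}$. We use the
following facts from \cite[Main Theorem and \S1]{CKY}.

\begin{itemize}
\item $V$ is a smooth compact ball quotient with $c=9$ and $e=3$.
\item Its Albanese map $a\colon V\to\mathcal E=\mathbb C/\Z[\zeta]$ is a fibration of
genus $19$, all of whose fibres are reduced.
\item $V$ has an automorphism $\tau$ of order $3$ that acts on $\mathcal E$ with three
fixed points. Over one of them lie exactly three fixed points of $\tau$, all of type
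$\frac13(1,1)$.
\end{itemize}

Take that point as the origin of $\mathcal E$. Replacing $\tau$ by its inverse if
necessary, we have $a\circ\tau=\zeta a$.

\begin{prop}\label{Q}
Let $N=|\beta|^2$ with $0\ne\beta\in\Z[\zeta]$. There is a fibred block $Q_\beta$ of
genus $19$ with $(\chi,c)=(N+1,\ 9N-3)$. Its increment is $(N+19,\ 9N+141)$.
\end{prop}

\begin{proof}
Put
\[V_\beta=\{(v,z)\in V\times\mathcal E:\ a(v)=(1-\zeta)\beta z\}.\]
This is an unramified cover of $V$ of degree $3N$. So it has ample canonical class,
$c=27N$ and $e=9N$. The fibres of the projection $(v,z)\mapsto z$ are fibres of $a$.
In particular $V_\beta$ is connected.

The automorphism $(v,z)\mapsto(\tau v,\zeta z)$ has order $3$. At a fixed point
$(1-\zeta)z=0$, which has three solutions, and then $a(v)=0$. So there are exactly
nine fixed points, all of type $\frac13(1,1)$. Let
$\pi\colon Q_\beta\to V_\beta/(\Z/3)$ be the minimal resolution. Its exceptional
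curves are nine disjoint $(-3)$-spheres $C_i$, and
$K_{Q_\beta}=\pi^*K-\frac13\sum C_i$. Therefore
\[c=9N-3,\qquad e=\tfrac13(9N-9)+18=3N+15,\qquad \chi=\tfrac1{12}(c+e)=N+1 .\]

The surface $Q_\beta$ fibres over $\mathcal E/\langle\zeta\rangle=\PP^1$. Away from
the three branch values its fibres are fibres of $a$. These are reduced and contain
no rational curve.

Consider one of the three remaining fibres. Its components other than the $C_i$
have multiplicity $3$. Let $m$ be the vanishing order, at the fixed point
corresponding to $C_i$, of the pull-back of a linear local coordinate on
$\mathcal E$. Then $C_i$ has multiplicity $m$. The automorphism acts on the tangent
space by the scalar $\zeta^{\pm1}$ and multiplies this coordinate by $\zeta$. So
$3\nmid m$, and the fibre is not multiple.

Suppose that this fibre contains a rational $(-1)$-curve $C$, and put
$m_i=C\cdot C_i\ge0$. From
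\[-1=K_{Q_\beta}\cdot C=\pi^*K\cdot C-\tfrac13\sum m_i
\quad\text{and}\quad \pi^*K\cdot C>0\]
we get $\sum m_i>3$. Then
$(C+\frac13\sum m_iC_i)^2=-1+\frac13\sum m_i^2>0$, contrary to Zariski's lemma.
\end{proof}

\subsection{Passing from genus 2 to genus 19}
Let $F\to\Sigma$ be a connected unramified $\Z/18$-cover of complex curves, so $F$
has genus $19$. Let $\Z/18$ act faithfully on $\PP^1$ by rotations, and put
\[P=(F\times\PP^1)/(\Z/18).\]
This is a $\PP^1$-bundle over $\Sigma$. The map $P\to\PP^1/(\Z/18)$ has two multiple
fibres $18\Sigma_0$ and $18\Sigma_\infty$, and all its other fibres are copies of $F$.
The curve $\Sigma_\infty$ is a section of the ruling and has square zero. Since
$(\chi,c)(P)=(-1,-8)$, the increment of $P$ along $\Sigma_\infty$ is $(0,0)$.

\subsection{The surgery blocks}
These are standard Luttinger surgeries on a product; compare \cite{ABBKP,FPS2}. Let
$a_1,b_1,a_2,b_2$ be standard curves on $\Sigma$, and $x,y$ standard curves on $T^2$.
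In $\Sigma\times T^2$ consider the disjoint Lagrangian tori
\[T=a_1\times x,\qquad T'=a_2\times y .\]
Let $\mu,\mu'$ be their meridians, and $\lambda,\lambda'$ the push-offs of $x$ and $y$
respectively. Let $Y_0$ be the result of the Luttinger surgery on $T'$ that kills
$\mu'+\lambda'$. Let $Y_1$ be obtained from $Y_0$ by the Luttinger surgery on $T$ that
kills $\mu+\lambda$.

Both contain the symplectic surface $\Sigma=\Sigma\times\{p_0\}$, where $p_0$ is away
from $x\cup y$. Both have increment $(1,8)$. Write $Y_i^\circ$ for the exterior of
$\Sigma$, with the product framing.

\begin{lem}\label{Y}
\begin{itemize}
\item[(a)] The group $\pi_1(Y_0^\circ\setminus T)/\ncl{\pi_1\Sigma}$ is infinite cyclic,
generated by $\lambda$. Both $\mu$ and the meridian of $\Sigma$ are trivial in it. The
group $\pi_1(Y_1^\circ)/\ncl{\pi_1\Sigma}$ is trivial.
\item[(b)] The manifold $Y_i$ is minimal. A class in $H_2(Y_i;\R)$ orthogonal to
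$\Sigma$ and to all tori of square zero in $Y_i^\circ$ is a multiple of $[\Sigma]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $G$ be the fundamental group of
$\bigl(\Sigma\times(T^2\setminus\text{disc})\bigr)\setminus(T\cup T')$ modulo
$\ncl{\pi_1\Sigma}$. The torus $b_1\times y$ meets $T$ once and misses $T'$. So $\mu$
is conjugate to a commutator, one of whose entries is a loop $b_1\times\{p\}$. Moving
$p$ in the complement of $x$ carries this loop into a boundary copy of $\Sigma$. Hence
$\mu=1$ in $G$. The torus $b_2\times x$ shows in the same way that $\mu'=1$.

So $G=\pi_1(T^2\setminus\text{disc})$ is free on $x$ and $y$. The loops $\lambda$,
$\lambda'$ and the meridian of $\Sigma$ are conjugate to $x$, $y$ and $[x,y]^{\pm1}$.
The surgery on $T'$ kills $y$, and the surgery on $T$ kills $x$.

(b) By (a), $b_1(Y_1)\le4$ and $b_1(Y_0)\le5$. Since $e=0$, we get $b_2(Y_1)\le6$ and
$b_2(Y_0)\le8$. Using parallel copies of the curves, both manifolds contain the
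mutually orthogonal hyperbolic pairs
\[(\Sigma,\ \mathrm{pt}\times T^2),\qquad(a_1\times y,\ b_1\times x),\qquad
(a_2\times x,\ b_2\times y).\]
The manifold $Y_0$ contains the further pair $(a_1\times x,\ b_1\times y)$. So these
classes form a basis of $H_2$ modulo torsion. The form is even, which gives
minimality. All the listed tori except $\mathrm{pt}\times T^2$ lie in $Y_i^\circ$, and
the last claim follows.
\end{proof}

\section{Seeds with $c\ge2\chi$}

\subsection{The construction}
Start with a copy of $B_1$, called the \emph{centre}. Along distinct smooth fibres of
the centre, form the symplectic sum with:
\begin{itemize}
\item one copy of $Y_0$;
\item any finite collection of copies of $B_1,\dots,B_5$ and $Y_1$;
\item one copy of $P$, glued along $\Sigma_\infty$.
\end{itemize}
Then, along distinct fibres $F\subset P$, form the sum with any finite collection of
blocks $Q_\beta$. Smooth fibres carry the framings given by their fibrations, and
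$\Sigma_\infty$ carries any framing.

Call the result $Z$. It contains the Lagrangian torus $T\subset Y_0^\circ$ with its
curve $\lambda$. The manifold $Z(1)$ is the same sum with $Y_0$ replaced by $Y_1$. By
(F6),
\begin{equation}\label{count}
(\chi,c)(Z)=(2,4)+\text{the sum of the increments of the optional blocks}.
\end{equation}
In particular $b^+>1$ and $c>0$.

We choose the symplectic forms so that the fibres remain symplectic. Let
$f\colon B\to\PP^1$ be a fibred block with K\"ahler form $\kappa$. Trivialize $f$
smoothly as $F\times\Delta$ near a gluing fibre, and write
$\kappa-\mathrm{pr}_F^*(\kappa|_F)=d\theta$ there. Let $\rho\colon\Delta\to[0,1]$ be a
cutoff function equal to $1$ near the origin. The closed form
$\eta=\kappa-d((\rho\circ f)\theta)$ is positive on the fibres. Make this change near
each gluing fibre. By Thurston's argument, $\eta+tf^*\omega_{\PP^1}$ is symplectic for
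large $t$. It is K\"ahler near the singular fibres and a product near the gluing
fibres.

On $P$ and $Y_i$, the symplectic neighbourhood theorem gives product neighbourhoods
with the required framings. The blocks are glued in the pattern of a tree, so we can
rescale their forms to match the areas.

Thus $Z$ and $Z(1)$ are unions of pieces $B^\circ$, where $B^\circ$ now denotes the
block $B$ minus neighbourhoods of all its gluing surfaces. The pieces meet along
hypersurfaces $\Sigma\times S^1$ or $F\times S^1$. We call these hypersurfaces
\emph{necks}, and we call their symplectic surfaces $\Sigma\times\mathrm{pt}$ and
$F\times\mathrm{pt}$ \emph{leaves}.

Choose a compatible almost complex structure $J$ that is the given complex structure
near the singular fibres of the fibred blocks, and that makes all their smooth fibres
and all leaves holomorphic. This is possible because the compatible structures
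preserving a given symplectic plane form a contractible set. We may choose such a $J$
on a closed fibred block as well. By positivity of intersections, an irreducible
$J$-curve in a fibred block that has intersection number zero with the fibre is a
component of a fibre.

\subsection{The basic classes}

\begin{prop}\label{one}
The manifolds $Z$ and $Z(1)$ each have one basic class.
\end{prop}

\begin{proof}
The proof is the same for both.

\emph{Step 1: minimality.} The class of a symplectic $(-1)$-sphere has a
$J$-holomorphic representative, possibly reducible, for every compatible $J$
\cite{Mc}. If such a sphere in a fibred block missed a smooth fibre, this
representative would be supported in fibres. Its pairing with $K$ is $-1$, contrary to
Lemma~\ref{fibred}(a). The blocks $Y_i$ and $P$ are minimal, and $P$ is the only
$S^2$-bundle among the blocks. Now add the blocks one at a time, beginning with the
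centre and the distinguished copy of $Y_i$. By (F6), every partial sum is minimal.

\emph{Step 2: every basic class is extremal.} Let $A$ be a Taubes class and $L=2A-K$.
Let $\Sigma$ be a smooth fibre of the centre. Apply Lemma~\ref{spheres} to the
components of the fibre \eqref{special}. It gives $L\cdot S_i=0$ and, since $L\cdot D$
is odd, $L\cdot D=\pm1$. Hence $L\cdot\Sigma=\pm2$. As $K\cdot\Sigma=2$, after
replacing $A$ by $K-A$ if necessary we have
\[A\cdot\Sigma=0 .\]
We must show that $A=0$.

\emph{Step 3: $A$ vanishes on every leaf.} The second homology of a neck
$\Sigma\times S^1$ is generated by $\Sigma$ and by tori of square zero. So $A$ vanishes
on it, by Step 2 and (F3). A leaf of genus $19$ is isotopic, in the complement of the
gluing surfaces of $P$, to a fibre $F$ arbitrarily close to $\Sigma_\infty$. It is
therefore homologous in $P^\circ$ to a cycle in the neck between $P$ and the centre.
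So $A$ vanishes on it too.

\emph{Step 4: splitting the curve.} Suppose $A\ne0$, and let $C$ be a $J$-curve
representing it, as in (F2). The leaves are $J$-holomorphic of square zero, so each
component of $C$ has nonnegative intersection number with each leaf. By Step 3 all
these numbers are zero. Hence a component that meets a leaf equals that leaf.

Assign the leaves of each neck to one of the two adjacent pieces. We obtain
$C=\sum_BC_B$, where $C_B\subset B^\circ$ and the supports are pairwise disjoint. Each
$C_B$ has intersection number zero with the gluing surfaces of $B$. By (F2),
\begin{equation}\label{zero}
0=A^2-K\cdot A=\sum_B\bigl(C_B^2-K_B\cdot C_B\bigr).
\end{equation}

\emph{Step 5: every nonempty $C_B$ contributes negatively.} If $B$ is a fibred block,
then $C_B$ is supported in fibres, and Lemma~\ref{fibred}(a) applies.

If $B=P$, then $b_2(P)=2$ and $C_B\cdot\Sigma_\infty=0$. So $[C_B]$ is a real multiple
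of $[\Sigma_\infty]$.

If $B=Y_i$ and $R\subset Y_i^\circ$ is a torus of square zero, then
$C_B\cdot R=A\cdot R=0$ by (F3). So $[C_B]$ is a real multiple of $[\Sigma]$, by
Lemma~\ref{Y}(b).

In the last two cases the multiple $m$ is positive, because $C_B$ has positive area.
Therefore $C_B^2-K_B\cdot C_B=-2m<0$.

Since $C$ is nonempty, this contradicts \eqref{zero}. So the only Taubes classes are
$0$ and $K$.
\end{proof}

\subsection{The fundamental group}

\begin{prop}\label{highseed}
If $c(Z)<9\chi(Z)$, then $(Z,T,\lambda)$ is a seed.
\end{prop}

\begin{proof}
Proposition~\ref{one} gives (S1), and the sphere $D$ in the centre gives (S3). We
prove (S2).

Choose a disc of regular values of the centre that contains all its gluing values.
The part of the centre outside this disc is the exterior of one fibre of $B_1$, so it
is simply connected. The exterior $M$ of $T$ is obtained from this part in two stages.

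First attach $Y_0^\circ\setminus\nu T$ and the exteriors of the optional genus two
blocks, each along $\Sigma\times(\text{interval})$ in the boundary. Call the result
$W$. Its boundary consists of $\partial\nu T$ and one copy of $\Sigma\times S^1$. By van
Kampen's theorem, $\pi_1(W)$ is the free product of the fundamental groups of the
attached pieces, each taken modulo $\ncl{\pi_1\Sigma}$.

By Lemmas~\ref{fibred}(b) and~\ref{Y}(a), $\pi_1(W)\cong\Z$ is generated by $\lambda$,
and $\mu$ is trivial. The circle factor of $\Sigma\times S^1\subset\partial W$ is a
product of conjugates of the meridians of the gluing surfaces, and each of these is
trivial. So $\pi_1(\Sigma\times S^1)\to\pi_1(W)$ is the trivial map.

Next let $\widehat P$ be the sum of $P$ with the chosen blocks $Q_\beta$. Then $M$ is
the union of $W$ and the exterior of $\Sigma_\infty$ in $\widehat P$. Hence
\[\pi_1(M)=\pi_1(W)*G,\qquad G=\pi_1(\widehat P)/\ncl{\pi_1\Sigma_\infty}.\]
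Every leaf of genus $19$ is homotopic in $\widehat P$ into $\Sigma_\infty$, so its
fundamental group dies in $G$. By Lemma~\ref{fibred}(b), each $\pi_1(Q_\beta^\circ)$
dies in $G$, including the meridian of the gluing fibre. So $G$ is a quotient of
$\pi_1(P)/\ncl{\pi_1\Sigma_\infty}$. This group is trivial, because $\Sigma_\infty$ is a
section of the ruling.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Every pair in the theorem has $c<9\chi$ and lies in one of the three ranges below. By
Proposition~\ref{seed} it suffices to find a seed in each case. In the last two, by
Proposition~\ref{highseed} and \eqref{count}, we need only write $(\chi,c)-(2,4)$ as a
sum of increments.

\smallskip
\emph{Range 1: $\chi\le c\le2\chi-1$.} This is Proposition~\ref{lowseed}.

\smallskip
\emph{Range 2: $2\chi\le c\le8\chi-31$.} In the coordinates $(\chi,\,c-2\chi)$ the
increments are
\[B_1:(2,0),\quad B_2:(2,1),\quad B_3:(3,0),\quad B_4:(1,2),\quad B_5:(1,3),\quad
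Y_1:(1,6).\]
The target is $(\chi-2,\,c-2\chi)$. Write $c-2\chi=6q+s$ with $q\ge0$ and $0\le s\le5$,
and take $q$ copies of $Y_1$. What remains is $(u,s)$, where $u=\chi-2-q$. Since
$6u+12-s=8\chi-c\ge31$, we have $u\ge4$. For $s=0,1,\dots,5$ take respectively
\[\text{nothing},\quad B_2,\quad B_4,\quad B_5,\quad B_4\text{ twice},\quad
B_4\text{ and }B_5 .\]
This leaves $(u',0)$ with $u'\ge2$, which is a sum of copies of $(2,0)$ and $(3,0)$.

\smallskip
\emph{Range 3: $8\chi-34\le c\le9\chi-74$.} We return to the coordinates $(\chi,c)$.
Put
\[j=c-8\chi+34\ge0,\qquad r=9\chi-74-c\ge0,\]
so that $j+r=\chi-40$. Every nonnegative integer has the form
$x_1^2+x_2^2+3y_1^2+3y_2^2$ \cite{Ra}. Hence $j=N_1+N_2$, where $N_i=|\beta_i|^2$ and
$\beta_i=x_i+y_i\sqrt{-3}\in\Z[\zeta]$.

If $\beta_i\ne0$, take the block $Q_{\beta_i}$. If $\beta_i=0$, take instead one $B_2$
and seventeen copies of $Y_1$, whose increments add up to $(19,141)$. In both cases
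the contribution is $(N_i+19,\ 9N_i+141)$. Finally take $r$ further copies of $Y_1$.
The total is
\[(2,4)+(j+38,\ 9j+282)+(r,\ 8r)=(\chi,\ 8\chi-34+j)=(\chi,c).\]
This completes the proof. \qed

\begin{rem}
Using a single $Q_\beta$ and no other optional block gives the conclusion of
Theorem~\ref{main} at the infinitely many further points
$\chi=|\beta|^2+21$, $c=9\chi-44$.
\end{rem}

\end{document}
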